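\documentclass[11pt, oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{mainlemma}{Key Lemma}
\newtheorem{lemma}[maintheorem]{Lemma}
\newtheorem{corollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{proofc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{The recoloring threshold of $2K_2$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell>t$. We prove that the reconfiguration graph of $\ell$-colorings is connected for every $t$-chromatic $2K_2$-free graph if and only if $\ell>\binom t2$, and that its diameter is then at most six times the number of vertices. The same threshold for connectivity holds for all graphs built from $2K_2$-free graphs by substitution. This answers a problem of Lei, Ma, Miao, Shi, and Wang for every $P_5$-free graph that avoids two particular six-vertex graphs. When only the clique number $\omega$ is bounded, we show that the threshold for $2K_2$-free graphs lies between $\omega^{5/2-o(1)}$ and $O(\omega^3)$, although these graphs are $\binom{\omega+1}{2}$-colorable.
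\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite and simple and colorings are proper. An \emph{$\ell$-coloring} takes its colors from $[\ell]=\{1,\dots,\ell\}$ and need not use all of them. We write $\chi(G)$, $\omega(G)$, and $\alpha(G)$ for the chromatic, clique, and independence numbers of $G$. A graph is \emph{$(F_1,\dots,F_k)$-free} if none of the $F_i$ occurs in it as an induced subgraph.

The \emph{reconfiguration graph} $\mathcal R_\ell(G)$ has a vertex for each $\ell$-coloring of $G$ and an edge for each pair of colorings that disagree on a single vertex. The graph $G$ is \emph{$\ell$-mixing} if $\mathcal R_\ell(G)$ is connected, and \emph{recolorable} if it is $\ell$-mixing for all $\ell>\chi(G)$. The simplest obstruction is a \emph{frozen} $\ell$-coloring, in which each vertex has a neighbor of every color other than its own. Such a coloring is isolated in $\mathcal R_\ell(G)$, so for $\ell\ge2$ it shows that $G$ is not $\ell$-mixing.

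Every $P_4$-free graph is recolorable~\cite{BB18}, whereas bipartite $P_6$-free graphs can have frozen colorings with arbitrarily many colors~\cite{CvHJ08}. Attention has therefore turned to $P_5$-free graphs, and especially to the subclass of $2K_2$-free graphs. Feghali and Merkel~\cite{FM} found $2K_2$-free graphs that are not recolorable. Belavadi, Cameron, and Hildred~\cite{BCH} found one of every chromatic number $t\ge4$, and proved that none exists for $t\le 3$. Most recently, Echeverr\'ia and Henderschedt~\cite{EH1,EH2} proved that $(2K_2,K_4)$-free graphs are recolorable.

Beyond these cases recolorability fails, and the question becomes how many colors restore connectivity. Some function of the clique number suffices, because the Grundy number of a $P_5$-free graph is bounded by such a function~\cite{KPT} and a graph is $\ell$-mixing once $\ell$ exceeds its Grundy number~\cite{BB18}. Lei, Ma, Miao, Shi, and Wang~\cite{LMMSW} constructed $t$-chromatic $P_5$-free graphs that are not $\ell$-mixing whenever $t<\ell\le\binom t2$. They asked whether such graphs also exist for $t\geq 4$ and $\ell>\binom t2$ \cite[Problem~5.1]{LMMSW}.

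We settle this problem for $2K_2$-free graphs and for a larger class. Let $D_1$ be the complement of the graph obtained from $C_4$ by attaching a pendant vertex to each of two adjacent vertices. Let $D_2$ be the complement of the $2\times3$ grid. The $(P_5,D_1,D_2)$-free graphs are exactly the graphs built from $2K_2$-free graphs by substitution. They include all cographs and all blowups of $2K_2$-free graphs.

\begin{maintheorem}\label{thm:threshold}
For integers $\ell>t\ge1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $\ell>\binom t2$.
\item Every $t$-chromatic $2K_2$-free graph is $\ell$-mixing.
\item Every $t$-chromatic $(P_5,D_1,D_2)$-free graph is $\ell$-mixing.
\end{enumerate}
\end{maintheorem}

The new content is that (i) implies (ii) and (iii). For $2K_2$-free graphs we prove more: the recoloring sequences are short, and fewer colors suffice when the clique number is small.

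\begin{maintheorem}\label{thm:diameter}
Let $G$ be a $2K_2$-free graph on $n$ vertices, and let $s=\max\{2,\min\{\omega(G),\chi(G)-1\}\}$. If $\ell>s\chi(G)/2$, then $\mathcal R_\ell(G)$ is connected and has diameter at most $6n$.
\end{maintheorem}

For $\chi(G)=3$ this recovers the theorem of~\cite{BCH} and lowers its diameter bound from $14n$ to $6n$. Our third theorem shows that the product of the clique and chromatic numbers is the right order, up to a logarithmic factor, over a wide range of the parameters.

\begin{maintheorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large $\omega$. If $\omega\le t\le c\,\omega^{3/2}/\log^4\omega$, then some $t$-colorable $(2K_2,K_{\omega+1})$-free graph has a frozen $\ell$-coloring with $\ell\ge c\,t\omega/\log\omega$.
\end{maintheorem}

Let $M(\omega)$ be the least integer such that every $(2K_2,K_{\omega+1})$-free graph is $\ell$-mixing for all $\ell\ge M(\omega)$. The main result of~\cite{EH2}, with the sharp bound $\chi\le4$ of Gaspers and Huang~\cite{GH}, says that $M(3)=5$. Wagon~\cite{Wagon} proved that $\chi\le\binom{\omega+1}{2}$ for $2K_2$-free graphs, so one might expect $M(\omega)$ to be at most quadratic. Theorem~\ref{thm:lower} shows that it is not, and Theorem~\ref{thm:diameter} with Wagon's bound shows that it is at most cubic.

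\begin{corollary}\label{cor:omega}
For some constant $c'>0$ and all sufficiently large $\omega$,
\[
\frac{c'\,\omega^{5/2}}{\log^5\omega}\;\le\; M(\omega)\;\le\;\frac{\omega^2(\omega+1)}{4}+1 .
\]
\end{corollary}

We do not settle the problem of Lei et al.\ for $P_5$-free graphs that contain $D_1$ or $D_2$. We also do not determine the exponent of $M(\omega)$; as explained at the end of Section~\ref{sec:main}, lowering the exponent $3$ would prove a conjecture of Erd\H os on the Ramsey number $R(C_4,K_r)$. Finally, our results do not imply those of~\cite{EH2}, since for $4$-chromatic $(2K_2,K_4)$-free graphs they cover only $\ell\ge7$.

The proofs rely on four known results. A \emph{module} is a nonempty vertex set to which each outside vertex is either complete or anticomplete. A graph with at least four vertices is \emph{prime} if its only modules are the single vertices and the whole vertex set. Given a partition into modules, the \emph{quotient} has one vertex for each module, and two are adjacent when their modules are complete to each other. The quotient is isomorphic to an induced subgraph.

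\begin{maintheorem}\label{thm:known}
The following results are known.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item\label{it:rename} \cite{BB18} If two $\ell$-colorings partition $V(G)$ into the same $t<\ell$ color classes, then they are joined by a path in $\mathcal R_\ell(G)$ that recolors each vertex at most twice.
\item\label{it:gallai} \cite{Gallai} Every connected graph with at least two vertices has a partition into at least two modules whose quotient is complete or prime.
\item\label{it:HR} \cite{HR} Every prime $(P_5,D_1,D_2)$-free graph is $2K_2$-free.
\item\label{it:BK} \cite{BK} There is $c_0>0$ such that, for all large $r$, some graph with at least $c_0r^{3/2}/\log r$ vertices has independence number at most $r$ and no $4$-cycle as a subgraph.
\end{enumerate}
\end{maintheorem}

Each of our three theorems rests on one key lemma. The first gives Theorem~\ref{thm:diameter}.

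\begin{mainlemma}\label{key:compress}
Let $A$ be an independent set in a $2K_2$-free graph $G$. Every $\ell$-coloring of $G$ can be transformed into one that uses at most $\max\{1,\omega(G-A)\}$ colors on $A$, by recoloring each vertex of $A$ at most once and no other vertex.
\end{mainlemma}

The second handles substitution. It concerns $2K_2$-free graphs whose vertices carry sets of colors; its terms are defined in Section~\ref{sec:technique}.

\begin{mainlemma}\label{key:frames}
If $t\ge3$ and $\ell>\binom t2$, then every $\ell$-multicoloring of a $t$-frame can be transformed by swaps into one that omits a color.
\end{mainlemma}

The third supplies the graphs for Theorem~\ref{thm:lower}. Given a graph $\Gamma$, a map $\lambda\colon V(\Gamma)\to[m]$, and a graph $T$ on $[m]$, let $\Gamma_T$ be the spanning subgraph of $\Gamma$ formed by the edges $uv$ with $\lambda(u)\lambda(v)\in E(T)$.

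\begin{mainlemma}\label{key:split}
Let $\Gamma$ be a graph on $n\ge2$ vertices with $\alpha(\Gamma)\le r$. Put $q=\lceil3\log_2n\rceil$ and $m=\lceil n/(rq)\rceil$. Then $\lambda$ and $T$ can be chosen so that $\alpha(\Gamma_T)\le13rq^2$ and $\alpha(\Gamma_{\overline T})\le13rq^2$.
\end{mainlemma}

Section~\ref{sec:reductions} contains a structural lemma, a recoloring reduction, and a construction of frozen colorings. Key Lemma~\ref{key:compress} is proved in Section~\ref{sec:compress}. Section~\ref{sec:technique} explains and defines the machinery behind Key Lemma~\ref{key:frames}. The two remaining key lemmas are proved in Section~\ref{sec:keys}, and the theorems in Section~\ref{sec:main}.

\section{Recoloring reductions and the structure of $2K_2$-free graphs}\label{sec:reductions}

For a vertex set $X$, let $N(X)$ be the set of vertices with a neighbor in $X$. The following standard fact is used in a similar form in~\cite{BCH,EH1}.

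\begin{lemma}\label{lem:nested}
Let $A$ and $X$ be independent sets, not necessarily disjoint, in a $2K_2$-free graph. Then the sets $N(x)\cap A$ with $x\in X$ are linearly ordered by inclusion. In particular, if $N(X)\cap A\ne\varnothing$, then some $x\in X\setminus A$ satisfies $N(x)\cap A=N(X)\cap A$.
\end{lemma}

\begin{proof}
Suppose that $x,x'\in X$ and $y,y'\in A$ satisfy $y\in N(x)\setminus N(x')$ and $y'\in N(x')\setminus N(x)$. Then the edges $xy$ and $x'y'$ induce a $2K_2$. For the last statement, choose $x$ with $N(x)\cap A$ largest. It lies outside $A$ because it has a neighbor in $A$.
\end{proof}

As in~\cite{BCH,EH1,EH2}, we aim to make the classes of a fixed coloring monochromatic one at a time. The next lemma shows that a counting condition is enough for this, in any graph.

\begin{lemma}\label{lem:count}
Let $A_1,\dots,A_t$ partition $V(G)$ into nonempty independent sets, let $s\ge2$, and let $\ell>st/2$. If an $\ell$-coloring uses at most $s$ colors on each $A_a$, then it can be transformed into a coloring with classes $A_1,\dots,A_t$ by recoloring each vertex at most once.
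\end{lemma}

\begin{proof}
Suppose that $i<t$ of the parts have been made monochromatic, with distinct colors that appear nowhere else, and that the other parts are untouched. The number of pairs consisting of a remaining part and a color on it is at most
\[
s(t-i)\le st-2i<2(\ell-i).
\]
So one of the $\ell-i$ remaining colors, say $c$, appears on at most one remaining part. Choose that part, or any remaining part if $c$ is unused, and recolor its vertices with $c$ one at a time. These moves are valid because $c$ appears nowhere outside the part. After $t$ such steps we have the required coloring.
\end{proof}

All our lower bounds come from the following construction. For vertices $u,v$ of a graph $\Gamma$, write $u\simeq v$ if they are equal or adjacent.

\begin{lemma}\label{lem:links}
Let $\Gamma$ be a graph with no induced $C_4$. Let $L$ be a set of unordered pairs of its vertices, called \emph{links}, such that
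\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item the ends of each link lie in different components of $\Gamma$, and
\item no two distinct links can be written as $\{u,v\}$ and $\{u',v'\}$ with $u\simeq u'$ and $v\simeq v'$.
\end{enumerate}
Let $G(\Gamma,L)$ be the graph on the ordered pairs $(u,v)$ with $\{u,v\}\in L$, in which distinct vertices $(u,v)$ and $(u',v')$ are nonadjacent precisely when $u\simeq u'$ or $(u',v')=(v,u)$. Then $G(\Gamma,L)$ is $2K_2$-free, has chromatic number at most $|V(\Gamma)|$ and clique number at most $\alpha(\Gamma)$, and has a frozen $|L|$-coloring.
\end{lemma}

\begin{proof}
Write $G=G(\Gamma,L)$. Coloring each vertex by its first coordinate is proper, and the first coordinates of a clique are distinct and pairwise nonadjacent in $\Gamma$. This gives both bounds.

Call the edges of $\overline G$ that join $(u,v)$ to $(v,u)$ \emph{link edges}. They form a perfect matching. By (a), a link edge changes the component of $\Gamma$ containing the first coordinate, while every other edge of $\overline G$ preserves it. Hence no cycle of $\overline G$ contains exactly one link edge.

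It follows that no link edge lies in a triangle of $\overline G$. So if we give each link its own color, then every vertex of $G$ has a neighbor in every color class other than its own. This coloring is frozen.

Finally, suppose that $\overline G$ has an induced $C_4$. If it contains two link edges, then they are opposite and contradict (b). Otherwise it contains none, and its first coordinates $u_1,\dots,u_4$ satisfy $u_1\simeq u_2\simeq u_3\simeq u_4\simeq u_1$, $u_1\not\simeq u_3$, and $u_2\not\simeq u_4$. These relations force the $u_i$ to be distinct and to induce a $C_4$ in $\Gamma$, a contradiction. Thus $G$ is $2K_2$-free.
\end{proof}

\section{Proof of Key Lemma~\ref{key:compress}}\label{sec:compress}

\begin{proof}
Fix an $\ell$-coloring. For each color $c$, let $Y_c$ be the set of vertices of $A$ with no neighbor of color $c$. These sets cover $A$, since each vertex lies in the set indexed by its own color. Let $C$ be an inclusion-minimal set of colors such that the sets $Y_c$ with $c\in C$ cover $A$. As $A$ is independent, we can recolor each $y\in A$ in turn with some $c\in C$ for which $y\in Y_c$. It remains to show that $|C|\le\omega(G-A)$ when $|C|\ge2$.

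By minimality, for each $c\in C$ we have $Y_c\ne A$, and there is a vertex $y_c\in Y_c$ that lies in no $Y_{c'}$ with $c'\in C\setminus\{c\}$. Apply Lemma~\ref{lem:nested} to $A$ and the color class of $c$. This gives a vertex $x_c\notin A$ of color $c$ with $N(x_c)\cap A=A\setminus Y_c$.

For distinct $c,c'\in C$, the pairs $x_cy_{c'}$ and $x_{c'}y_c$ are edges, while $x_cy_c$, $x_{c'}y_{c'}$, and $y_cy_{c'}$ are not. Since $G$ is $2K_2$-free, $x_c$ and $x_{c'}$ are adjacent. So the vertices $x_c$ form a clique of size $|C|$ in $G-A$.
\end{proof}

\section{Proof technique; overview and definitions}\label{sec:technique}

Key Lemma~\ref{key:compress} does not survive substitution. For example, take a disjoint union of copies of a graph with a frozen coloring, and permute the colors differently in each copy. A single independent set can then meet every color, and no move is possible. We therefore need a different argument for Theorem~\ref{thm:threshold}(iii).

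\subsection{Overview of proof strategy}

We shrink modules to single vertices and record only the set of colors on each. Belavadi, Cameron, and Sintiari~\cite{BCS} introduced this type of reduction for recolorability. It is not enough to understand ordinary colorings of the quotient, since recolorability need not pass from the prime graphs of a hereditary class to the whole class~\cite{HMZ}.

Fix a $t$-coloring. There are $t(t-1)$ ordered pairs of its classes, which we call arcs. We try to give two private arcs to every color. If $\ell>\binom t2$, then some color $j$ receives none. We consider a module containing $j$ that meets as few classes as possible, say $d$. The colors that keep $j$ from receiving arcs all turn out to be usable on this module, and they are at least as numerous as the colors the module needs. So $j$ can be removed from it, and an extremal choice shows that $j$ can be removed from the whole graph.

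\subsection{Definitions of frames, swaps, and arcs}\label{subsec:definitions}

Put
\[
h(d)=\max\Bigl\{d,\binom d2\Bigr\}.
\]
For $t\ge3$, a \emph{$t$-frame} is a $2K_2$-free graph $Q$ together with a set $P_v\subseteq[t]$ for each vertex $v$, such that $1\le|P_v|\le t-1$ and adjacent vertices have disjoint sets. A vertex $v$ is \emph{small} if $|P_v|=1$ and \emph{large} otherwise. For $a\in[t]$, the set $V_a=\{v:a\in P_v\}$ is independent.

An \emph{$\ell$-multicoloring} gives each vertex $v$ a nonempty set of at most $h(|P_v|)$ colors from $[\ell]$, with disjoint sets on adjacent vertices. We say that $v$ \emph{holds} these colors. A small vertex holds exactly one. A color is \emph{available} at $v$ if no neighbor of $v$ holds it. A \emph{swap} at $v$ replaces a color held by $v$ with an available color that $v$ does not hold.

An \emph{arc} $a\to b$ is an ordered pair of distinct elements of $[t]$, and $a$ is its \emph{tail}. Define
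\[
\mathcal Y_{ab}=\{V_a\}\cup\{V_a\setminus N(x):x\in V_b\}.
\]
By Lemma~\ref{lem:nested}, the family $\mathcal Y_{ab}$ is a chain under inclusion.

Now fix a multicoloring, a color $c$, and $a\in[t]$. Let $Y_a(c)$ be the set of vertices of $V_a$ at which $c$ is available. It contains every holder of $c$ in $V_a$ and depends only on the set of holders of $c$. Since $V_a$ is independent, swaps at vertices of $V_a$ do not change it.

If $Y_a(c)=V_a$, put $B_a(c)=[t]\setminus\{a\}$. Otherwise Lemma~\ref{lem:nested} gives a holder $x\notin V_a$ of $c$ with $Y_a(c)=V_a\setminus N(x)$. Choose one such $x$, call it the \emph{dominator} of $c$ for $a$, and put $B_a(c)=P_x$. In both cases $B_a(c)$ is a nonempty subset of $[t]\setminus\{a\}$, and
\begin{equation}\label{eq:chain}
Y_a(c)\in\mathcal Y_{ab}\qquad\text{for every } b\in B_a(c).
\end{equation}
Lastly, let $\sigma(c)$ be the set of $a\in[t]$ such that some small vertex of $V_a$ holds $c$. We call $c$ \emph{spread} if $|\sigma(c)|\ge2$.

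\subsection{An example}

Let $\Gamma$ be the edgeless graph on $[t]$, and let $L$ consist of all pairs. Then $G(\Gamma,L)$ becomes a $t$-frame if we put $P_{(a,b)}=\{a\}$. In the frozen coloring of Lemma~\ref{lem:links}, the color $c$ of the link $\{a,b\}$ is held by $(a,b)$ and $(b,a)$, so it is spread. We have $Y_a(c)=\{(a,b)\}$, the dominator of $c$ for $a$ is $(b,a)$, and $B_a(c)=\{b\}$. The proof below gives $c$ the arcs $a\to b$ and $b\to a$. Thus the $\binom t2$ colors use every arc exactly once.

\section{Proofs of Key Lemmas~\ref{key:frames} and~\ref{key:split}}\label{sec:keys}

\begin{proof}[Proof of Key Lemma~\ref{key:frames}]
Among the multicolorings reachable by swaps from the given one, choose $S^*$ so that, in order of priority,
\begin{enumerate}[label=(O\arabic*),leftmargin=3.2em,itemsep=0pt]
\item $\sum_c|\sigma(c)|$ is minimum;
\item the number of colors $c$ with $\sigma(c)\ne\varnothing$ is maximum;
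\item the number of pairs $(v,c)$ in which a large vertex $v$ holds a spread color $c$ is maximum.
\end{enumerate}
Let $\mathcal A$ be the set of spread colors of $S^*$. Call a reachable multicoloring \emph{optimal} if it attains the same three values, its set of spread colors is $\mathcal A$, and each color of $\mathcal A$ has the same holders as in $S^*$. For these colors we keep the dominators chosen in $S^*$.

\begin{claim}\label{clm:optimal}
Every optimal multicoloring has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.6em,itemsep=0pt]
\item If $c\ne c'$ and $a\in\sigma(c)\cap\sigma(c')$, then $Y_a(c)$ and $Y_a(c')$ are incomparable.
\item If $c\in\mathcal A$, $a\in\sigma(c)$, and $\sigma(c')=\varnothing$, then $Y_a(c)\not\subseteq Y_a(c')$.
\item If $c\in\mathcal A$ is available at a large vertex that holds a color outside $\mathcal A$, then that vertex holds $c$.
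\end{enumerate}
\end{claim}

\begin{proofc}
If $Y_a(c)\subseteq Y_a(c')$, then we can swap $c$ for $c'$ at every small holder of $c$ in $V_a$. In the setting of (i), this improves (O1). In the setting of (ii), it preserves (O1) and improves (O2), because $\sigma(c)$ stays nonempty. If (iii) fails, swap the color outside $\mathcal A$ for $c$. This changes no set $\sigma(\cdot)$ and improves (O3).
\end{proofc}

\textbf{Arcs for the spread colors.} For each $c\in\mathcal A$, choose some $a\in\sigma(c)$. If $|B_a(c)|\ge2$, give $c$ two arcs $a\to b$ and $a\to b'$ with $b,b'\in B_a(c)$. Otherwise $B_a(c)=\{b\}$. Since $t\ge3$, the color $c$ then has a dominator for $a$. This dominator is small, so $b\in\sigma(c)$. In this case give $c$ the arc $a\to b$ and an arc $b\to b'$ with $b'\in B_b(c)$.

Every arc $a\to b$ given to $c\in\mathcal A$ satisfies $a\in\sigma(c)$ and $Y_a(c)\in\mathcal Y_{ab}$. As $\mathcal Y_{ab}$ is a chain, Claim~\ref{clm:optimal}(i) shows that no arc is given to two colors. These arcs stay fixed for the rest of the proof.

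\textbf{Arcs for the other colors.} An \emph{assignment} for an optimal multicoloring consists of a set $\mathcal O$ of colors outside $\mathcal A$ and, for each $c\in\mathcal O$, two arcs $a\to b$ and $a\to b'$ with a common tail and a set $Z(c)$, such that
\begin{equation}\label{eq:assignment}
Z(c)\in\mathcal Y_{ab}\cap\mathcal Y_{ab'},\qquad Z(c)\subseteq Y_a(c),\qquad \sigma(c)\subseteq\{a\}.
\end{equation}
We also require that the arcs of all colors in $\mathcal A\cup\mathcal O$ be distinct. The \emph{weight} of the assignment is $\sum_{c\in\mathcal O}3^{|Z(c)|}$. The choice $\mathcal O=\varnothing$ is allowed, so assignments exist.

Since there are $t(t-1)$ arcs, we always have $|\mathcal A\cup\mathcal O|\le\binom t2<\ell$. Choose an optimal multicoloring, an assignment for it, and a color $j\notin\mathcal A\cup\mathcal O$ so that the weight is maximum and, subject to this, $j$ has as few holders as possible. We will show that $j$ has no holder, which proves the lemma.

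Suppose otherwise, and let $v$ be a holder of $j$ with $d=|P_v|$ minimum. Since $j$ is not spread, $\sigma(j)=P_v$ if $d=1$, and $\sigma(j)=\varnothing$ if $d\ge2$. For $a\in P_v$ and $b\in B_a(j)$, say that a color $c$ \emph{blocks} the arc $a\to b$ if this arc belongs to $c$ and either $c\in\mathcal A$, or $c\in\mathcal O$ and $Y_a(j)\subseteq Z(c)$.

\begin{claim}\label{clm:blocked}
For each $a\in P_v$, at least $\max\{d-1,1\}$ arcs with tail $a$ are blocked.
\end{claim}

\begin{proofc}
We first check that $|B_a(j)|\ge\max\{d,2\}$. If $Y_a(j)=V_a$, this holds because $t-1\ge\max\{d,2\}$. Otherwise let $x$ be the dominator of $j$ for $a$. The choice of $v$ gives $|P_x|\ge d$. Moreover, $x$ is large, since $x\notin V_a$ and $\sigma(j)\subseteq\{a\}$.

It now suffices to show that at most one arc $a\to b$ with $b\in B_a(j)$ is unblocked. Suppose that two are. Neither belongs to a color of $\mathcal A$. If one of them belongs to some $c\in\mathcal O$, then $Z(c)$ and $Y_a(j)$ lie in a common chain by \eqref{eq:chain} and \eqref{eq:assignment}, so $Z(c)\subsetneq Y_a(j)$. Remove these colors, of which there are at most two, from $\mathcal O$. Then add $j$ to $\mathcal O$ with the two arcs and with $Z(j)=Y_a(j)$. The result is an assignment. With $z=|Y_a(j)|$, its weight is larger by at least $3^z-2\cdot3^{z-1}>0$, a contradiction.
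\end{proofc}

\begin{claim}\label{clm:large}
The vertex $v$ is large.
\end{claim}

\begin{proofc}
Suppose that $P_v=\{a\}$, so that $\sigma(j)=\{a\}$. By Claim~\ref{clm:blocked}, some color $c$ blocks an arc $a\to b$. If $c\in\mathcal A$, then $a\in\sigma(c)$, and both $Y_a(c)$ and $Y_a(j)$ lie in the chain $\mathcal Y_{ab}$. This contradicts Claim~\ref{clm:optimal}(i).

So $c\in\mathcal O$, and $Y_a(j)\subseteq Z(c)\subseteq Y_a(c)$. By Claim~\ref{clm:optimal}(i) we have $a\notin\sigma(c)$, and hence $\sigma(c)=\varnothing$ by \eqref{eq:assignment}. Swap $j$ for $c$ at every small holder of $j$. This exchanges $\sigma(j)$ and $\sigma(c)$ and moves no other color, so the new multicoloring is optimal. All the swaps take place in $V_a$, so $Y_a(c)$ is unchanged and the assignment remains valid. But $j$ now has fewer holders, a contradiction.
\end{proofc}

Thus $d\ge2$ and $\sigma(j)=\varnothing$.

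\begin{claim}\label{clm:tails}
If $c$ blocks an arc with tail $a$, then $c$ is available at $v$, and $c$ blocks no arc with a different tail.
\end{claim}

\begin{proofc}
If $c\in\mathcal O$, then $v\in Y_a(j)\subseteq Z(c)\subseteq Y_a(c)$, and both arcs of $c$ have the same tail. So let $c\in\mathcal A$. Then $Y_a(c)$ and $Y_a(j)$ lie in a common chain, and Claim~\ref{clm:optimal}(ii) gives
\begin{equation}\label{eq:strict}
Y_a(j)\subsetneq Y_a(c).
\end{equation}
In particular, $c$ is available at $v$.

Suppose that $c$ blocks two arcs with different tails. By the way its arcs were chosen, we may write them as $a\to b$ and $b\to b'$. Then \eqref{eq:strict} holds for both $a$ and $b$. Since $Y_a(j)\ne V_a$, the color $j$ has a dominator $x$ for $a$, and $b\in B_a(j)=P_x$. The vertex $x$ is large and holds $j$, so $x\in Y_b(j)\subseteq Y_b(c)$. By Claim~\ref{clm:optimal}(iii), $x$ holds $c$. Therefore $Y_a(c)\subseteq V_a\setminus N(x)=Y_a(j)$, contradicting \eqref{eq:strict}.
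\end{proofc}

Each color has at most two arcs. So by Claims~\ref{clm:blocked} and~\ref{clm:tails}, the number of colors that block an arc is at least
\[
d\left\lceil\frac{d-1}{2}\right\rceil\ge h(d).
\]
All of them are available at $v$, and none is $j$. The vertex $v$ holds at most $h(d)-1$ colors besides $j$, so some blocking color $c$ is not held by $v$. By Claim~\ref{clm:optimal}(iii), $c\notin\mathcal A$. Hence $c\in\mathcal O$, and the tail $a$ of its arcs lies in $P_v$.

Swap $j$ for $c$ at $v$. Since $v$ is large and $j,c\notin\mathcal A$, the new multicoloring is optimal. Since $v\in V_a$, the set $Y_a(c)$ is unchanged and the assignment remains valid. But $j$ has lost a holder. This contradiction proves the lemma.
\end{proof}

The next proof encodes each independent set by a small subset, in the manner of Kleitman and Winston~\cite{KW}. The random selection of labels that bounds the size of this subset is the standard argument relating local and fractional colorings; compare~\cite{KPS}.

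\begin{proof}[Proof of Key Lemma~\ref{key:split}]
Note that $q\ge3$ and $m\le n\le2^{q/3}$. We first choose $T$ so that between any two disjoint $q$-subsets of $[m]$ there is both an edge and a nonedge. A uniformly random graph fails this with probability at most $m^{2q}2^{1-q^2}\le2^{1-q^2/3}<1$, so $T$ exists. The same property holds for $\overline T$.

Choose the \emph{labels} $\lambda(v)\in[m]$ independently and uniformly at random. We show that $\alpha(\Gamma_T)>13rq^2$ with probability less than $1/2$. The same argument applies to $\overline T$, and the lemma follows.

Fix a linear order of $V(\Gamma)$. For a vertex set $F$ and a vertex $v$, let $\Lambda_F(v)$ be the set of labels of the $\Gamma$-neighbors of $v$ that lie in $F$ and precede $v$. If $|\Lambda_F(v)|<q$, put $W_F(v)=\Lambda_F(v)$. Otherwise let $W_F(v)$ be the set of labels with no $T$-neighbor in $\Lambda_F(v)$. For any $q$-set of labels, fewer than $q$ labels outside it have no $T$-neighbor in it. So $|W_F(v)|<2q$ in both cases. Define
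\[
C(F)=\{v\in V(\Gamma)\setminus F:\lambda(v)\in W_F(v)\}.
\]

\begin{claim}\label{clm:fingerprint}
For every $\lambda$ and every independent set $I$ of $\Gamma_T$, there is a set $F$ with $|F|\le3qr$ and $I\subseteq F\cup C(F)$.
\end{claim}

\begin{proofc}
Start with $F=\varnothing$ and go through $I$ in order, adding $v$ to $F$ when $|\Lambda_F(v)|<q$ and $\lambda(v)\notin\Lambda_F(v)$. Later additions do not change $\Lambda_F(v)$. Let $v\in I\setminus F$. If $|\Lambda_F(v)|<q$, then $\lambda(v)\in\Lambda_F(v)$. Otherwise $\lambda(v)$ has no $T$-neighbor in $\Lambda_F(v)$, because $I$ is independent in $\Gamma_T$. Either way, $v\in C(F)$.

To bound $|F|$, select each label independently with probability $1/q$. Keep a vertex $v\in F$ if $\lambda(v)$ is selected and no label in $\Lambda_F(v)$ is. Each $v\in F$ is kept with probability at least $\frac1q(1-\frac1q)^{q-1}\ge\frac1{3q}$. The kept vertices are independent in $\Gamma$: if $u,v\in F$ are adjacent and $u$ precedes $v$, then $\lambda(u)\in\Lambda_F(v)$. Taking expectations gives $|F|/(3q)\le r$.
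\end{proofc}

Fix a set $F$ and condition on its labels. This determines the sets $W_F(v)$. The vertices outside $F$ then join $C(F)$ independently, each with probability at most $2q/m$. Put $z=12rq^2$. Since $n/m\le rq$,
\[
\Pr\bigl[|C(F)|\ge z\bigr]\le\binom nz\Bigl(\frac{2q}{m}\Bigr)^z\le\Bigl(\frac{2eqn}{mz}\Bigr)^z\le\Bigl(\frac e6\Bigr)^z\le2^{-z}.
\]
There are at most $(n+1)^{3qr}\le2^{2rq^2}$ sets $F$ of size at most $3qr$. So with probability greater than $1/2$, all of them satisfy $|C(F)|<z$. In that event, Claim~\ref{clm:fingerprint} gives $\alpha(\Gamma_T)\le3qr+12rq^2\le13rq^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:threshold}, \ref{thm:diameter}, and~\ref{thm:lower}}\label{sec:main}

We begin with Theorem~\ref{thm:diameter}, which is used in the proof of Theorem~\ref{thm:threshold}.

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Let $t=\chi(G)$, and let $A_1,\dots,A_t$ be the classes of a $t$-coloring. For each $a$ we have $\omega(G-A_a)\le\min\{\omega(G),t-1\}\le s$. Given an $\ell$-coloring, apply Key Lemma~\ref{key:compress} to $A_1,\dots,A_t$ in turn. Each application changes only its own part, so afterwards every part has at most $s$ colors. Lemma~\ref{lem:count} then leads to a coloring with classes $A_1,\dots,A_t$. Each vertex has been recolored at most twice.

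Do this starting from any two $\ell$-colorings. Since $\ell>st/2\ge t$, Theorem~\ref{thm:known}\ref{it:rename} joins the two resulting colorings. The combined path recolors each vertex at most six times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Each of $P_5$, $D_1$, and $D_2$ contains an induced $2K_2$, so (iii) implies (ii).

To see that (ii) implies (i), suppose that $t<\ell\le\binom t2$, so $t\ge4$. The existence of $P_5$-free examples in this range is due to Lei et al.~\cite{LMMSW}; we check that the examples can be taken $2K_2$-free. Let $\Gamma$ be the edgeless graph on $[t]$. Let $L$ be a set of $\ell$ pairs that includes $\{1,2\},\{2,3\},\dots,\{t,1\}$. By Lemma~\ref{lem:links}, the graph $G(\Gamma,L)$ is $2K_2$-free and $t$-colorable and has a frozen $\ell$-coloring. The vertices $(1,2),(2,3),\dots,(t,1)$ form a clique, so it is $t$-chromatic.

For the remaining implication, we prove by induction on $|V(G)|$ that every $(P_5,D_1,D_2)$-free graph $G$ is $\ell$-mixing for all $\ell>h(\chi(G))$. Note that $h$ is strictly increasing. A single vertex is $\ell$-mixing, and the components of a graph can be recolored separately. So assume that $G$ is connected with at least two vertices. Let $t=\chi(G)$, and let $A_1,\dots,A_t$ be the classes of a $t$-coloring.

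By Theorem~\ref{thm:known}\ref{it:gallai} and~\ref{it:HR}, $G$ has a partition into at least two modules whose quotient is $2K_2$-free. Split each module into its connected components, which are again modules. In the quotient, this replaces each vertex by nonadjacent vertices with the same neighborhood. No two vertices of an induced $2K_2$ have the same neighborhood, so the new quotient $Q$ is still $2K_2$-free.

For $v\in V(Q)$, let $M_v$ be the corresponding connected module, and put $P_v=\{a:A_a\cap M_v\ne\varnothing\}$. Adjacent vertices of $Q$ have disjoint sets $P_v$. Every vertex of $Q$ has a neighbor, so $1\le|P_v|\le t-1$. If $t=2$, then each $M_v$ is connected and independent, so $G=Q$ and Theorem~\ref{thm:diameter} applies. We may therefore assume that $t\ge3$, and then $Q$ is a $t$-frame.

\begin{claim}\label{clm:free}
Every component of $\mathcal R_\ell(G)$ contains a coloring that omits a color.
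\end{claim}

\begin{proofc}
In the given component, choose $\varphi$ with $\sum_v|\varphi(M_v)|$ minimum. Suppose that $|\varphi(M_v)|>h(|P_v|)$ for some $v$. Every vertex outside $M_v$ with a neighbor in $M_v$ is complete to it, and so has no color from $\varphi(M_v)$. The graph $G[M_v]$ is $|P_v|$-colorable and smaller than $G$. By induction, we can recolor it within the palette $\varphi(M_v)$ until it uses at most $|P_v|$ colors. This contradicts the choice of $\varphi$.

Hence $v\mapsto\varphi(M_v)$ is an $\ell$-multicoloring of the frame $Q$. A swap at $v$ can be carried out in $G$ by giving the new color, one vertex at a time, to the vertices of $M_v$ that have the old color. Since $\ell>\binom t2$, Key Lemma~\ref{key:frames} proves the claim.
\end{proofc}

Take a coloring that omits a color. If it uses the color $\ell$, move that color class to the omitted color. Now recolor $A_t$ with $\ell$. By Claim~\ref{clm:free}, this shows that every component of $\mathcal R_\ell(G)$ contains a coloring in which the class of $\ell$ is exactly $A_t$. The graph $G-A_t$ is $(t-1)$-colorable and $\ell-1>h(t-1)$, so by induction it is $(\ell-1)$-mixing. All these colorings therefore lie in one component, and $G$ is $\ell$-mixing.
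\end{proof}

The last proof pairs a graph with its complement to satisfy condition (b) of Lemma~\ref{lem:links}. This is the classical observation that the diagonal is independent in the strong product of $T$ and $\overline T$, as used for instance in~\cite{Alon}. The connection between $R(C_4,K_r)$ and the chromatic number of $2K_2$-free graphs is due to Gy\'arf\'as~\cite{Gyarfas}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put
\[
n=\lfloor t/2\rfloor,\qquad q=\lceil3\log_2n\rceil,\qquad r=\lfloor\omega/(26q^2)\rfloor.
\]
Since $\omega\le t\le\omega^{3/2}$, we have $q=\Theta(\log\omega)$ and $r=\Theta(\omega/\log^2\omega)$, with absolute implied constants. Thus $n\le c_0r^{3/2}/\log r$ if $c$ is small enough. Taking an induced subgraph of the graph in Theorem~\ref{thm:known}\ref{it:BK}, we obtain an $n$-vertex graph $\Gamma$ with $\alpha(\Gamma)\le r$ and no $4$-cycle as a subgraph.

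Let $m$, $\lambda$, and $T$ be as in Key Lemma~\ref{key:split}. Let $\Gamma^*$ be the disjoint union of $\Gamma_T$ and $\Gamma_{\overline T}$, and write $u^1$ and $u^2$ for the copies of $u$ in these two graphs. Then $\Gamma^*$ has no $4$-cycle, has $2n\le t$ vertices, and satisfies $\alpha(\Gamma^*)\le26rq^2\le\omega$. Define
\[
L=\bigl\{\{u^1,v^2\}:u,v\in V(\Gamma),\ \lambda(u)=\lambda(v)\bigr\}.
\]
Condition (a) of Lemma~\ref{lem:links} is clear. For (b), take links $\{u^1,v^2\}$ and $\{x^1,y^2\}$ with labels $i$ and $i'$, and suppose that $u^1\simeq x^1$ and $v^2\simeq y^2$. If $i\ne i'$, then $ii'$ is an edge of both $T$ and $\overline T$, which is impossible. If $i=i'$, then $u=x$ and $v=y$, because neither $\Gamma_T$ nor $\Gamma_{\overline T}$ joins two vertices with the same label. So the two links coincide.

By Lemma~\ref{lem:links}, the graph $G(\Gamma^*,L)$ is $t$-colorable and $(2K_2,K_{\omega+1})$-free and has a frozen $|L|$-coloring. Since $rq\le n$, we have $m\le2n/(rq)$. The Cauchy--Schwarz inequality now gives
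\begin{equation}\label{eq:links}
|L|=\sum_{i=1}^m|\lambda^{-1}(i)|^2\ge\frac{n^2}{m}\ge\frac{nrq}{2}=\Omega\Bigl(\frac{t\omega}{\log\omega}\Bigr).
\end{equation}
Decreasing $c$ if necessary completes the proof.
\end{proof}

The same construction applies to any $n$-vertex graph $\Gamma$ with no $4$-cycle as a subgraph and with $\alpha(\Gamma)\le r\le n/q$. Taking $n=R(C_4,K_{r+1})-1$ for large $r$, so that $q=O(\log r)$, we obtain from \eqref{eq:links} that $M(26rq^2)>nrq/2$. Any polynomial improvement of Theorem~\ref{thm:known}\ref{it:BK} therefore raises the exponent $5/2$ in Corollary~\ref{cor:omega}. Conversely, a bound $M(\omega)=O(\omega^{3-\varepsilon})$ would give $R(C_4,K_r)\le r^{2-\varepsilon+o(1)}$, and so prove Erd\H os's conjecture that this Ramsey number has exponent less than $2$ (see~\cite{CG}).

\end{document}
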